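\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\oD}{\overline{D}}
\newcommand{\uD}{\underline{D}}
\newcommand{\BF}{B_{\mathrm{BF}}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Busemann-Feller extensions of convex density bases]
{A short proof of Oniani's theorem on Busemann-Feller extensions of convex density bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Oniani proved that a translation invariant convex density basis and its Busemann-Feller extension behave alike on integrals of non-negative functions. We give a short proof, in which each set $K$ of the basis is replaced by $\frac34(K-K)$ and this operation is then repeated once. Each replacement is controlled by Fubini's theorem. No maximal inequality, covering theorem or approximation by rectangles is needed, and the result is a pointwise estimate whose constant depends only on the dimension.

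\medskip
\noindent\textbf{Key words:} Differentiation of integrals, density basis, Busemann-Feller basis, difference body.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification}: 28A15, 42B25
\end{abstract}

\bigskip

\textbf{1. Definitions and notation.} A \emph{basis} $B$ in $\bR^n$ assigns to each point $x$ a family $B(x)$ of bounded measurable sets of positive measure that contain $x$, among them sets of arbitrarily small diameter. For a locally integrable function $f$, the \emph{upper derivative} of $\int f$ is
$$
\oD_Bf(x)=\limsup_{R\in B(x),\ \diam R\to0}\ \frac1{|R|}\int_Rf .
$$
The \emph{lower derivative} $\uD_Bf(x)$ is the corresponding lower limit. The basis \emph{differentiates} $\int f$ if $\uD_Bf=\oD_Bf=f$ almost everywhere. The \emph{type of the limits of indeterminacy} of $\int f$ at $x$ records whether the two derivatives at $x$ are equal, and whether each of them is finite, $+\infty$ or $-\infty$. This gives the seven types listed in [1].

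A basis $B$ is called:
\begin{enumerate}
\item[$\bullet$] \emph{translation invariant} if $B(x)=\{x+K:K\in B(0)\}$ for all $x$;
\item[$\bullet$] \emph{convex} if all its sets are convex;
\item[$\bullet$] a \emph{density basis} if it differentiates $\int\chi_E$ whenever $E$ is bounded and measurable.
\end{enumerate}

Put $\overline B=\bigcup_xB(x)$. The \emph{Busemann-Feller extension} of $B$ is the basis $\BF(x)=\{R\in\overline B:x\in R\}$. Clearly $B(x)\subset\BF(x)$.

We say that $B$ \emph{dominates} a basis $H$ \emph{with constant} $C>0$ if
$$
\oD_Hg\le C\,\oD_Bg\quad\text{almost everywhere}
$$
for every non-negative locally integrable function $g$.

Sums and multiples of sets are taken pointwise, so that $K-K=\{a-b:a,b\in K\}$ and $tK=\{ta:a\in K\}$. We write $L(\bR^n)$ for the class of integrable functions.

\begin{remark}
A density basis differentiates $\int\chi_E$ for every measurable $E$, since differentiation is local. By uniform approximation with simple functions, it then differentiates the integral of every bounded measurable function.
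\end{remark}

\begin{remark}
If $B$ is translation invariant and $f\in L(\bR^n)$, then $\uD_Bf\le f$ almost everywhere. Indeed, take $K_j\in B(0)$ with $\diam K_j\to0$. By the continuity of translation in $L(\bR^n)$, the functions $x\mapsto|K_j|^{-1}\int_{x+K_j}f$ tend to $f$ in norm. Hence a subsequence tends to $f$ almost everywhere.
\end{remark}

\medskip

\textbf{2. Results.} Our aim is the following theorem of Oniani [1, Theorem 1]. We prove it together with the explicit estimate (1).

\begin{theorem}
Let $B$ be a translation invariant convex density basis in $\bR^n$, and let $f\in L(\bR^n)$ be non-negative. Then almost everywhere $\uD_Bf=\uD_{\BF}f=f$ and
$$
0\le\oD_Bf-f\le\oD_{\BF}f-f\le6^{3n}\big(\oD_Bf-f\big).\eqno(1)
$$
In particular, $\BF$ differentiates $\int f$ if and only if $B$ does, and at almost every point the limits of indeterminacy of $\int f$ are of the same type for the two bases.
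\end{theorem}

The proof in [1] first traps each convex set between two rectangles, by means of John's ellipsoid theorem. It then compares level sets of maximal operators for several auxiliary bases, and estimates them by the Hagelstein--Parissis characterization of translation invariant density bases [2]. Finally, a localization argument converts these estimates into statements about derivatives. The resulting constants depend on the basis. The argument below compares the derivatives directly and avoids all of these steps.

Later, Japaridze and Oniani [3] obtained a more general transfer theorem, for convex bases whose sets are only approximated by sets of $B$. Only the abstract of [3] was available to us, so our comparison of methods refers to [1]. In Section 5 we show that our argument also works under their hypothesis.

Theorem 1 is a consequence of the next two statements.

\begin{theorem}
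Suppose that a density basis $B$ dominates a basis $H$ with constant $C$. Then $H$ is a density basis, and every non-negative $f\in L(\bR^n)$ satisfies almost everywhere
$$
\uD_Hf\ge f,\qquad\oD_Hf-f\le C\big(\oD_Bf-f\big).
$$
\end{theorem}

\begin{theorem}
A translation invariant convex density basis $B$ dominates $\BF$ with constant $6^{3n}$.
\end{theorem}

Indeed, these theorems, the inclusion $B(x)\subset\BF(x)$ and Remark 2 give $f\le\uD_{\BF}f\le\uD_Bf\le f$ and (1) almost everywhere. Thus at almost every point both lower derivatives equal the finite value of $f$, while the differences $\oD_Bf-f$ and $\oD_{\BF}f-f$ are both zero, both positive and finite, or both infinite. This proves Theorem 1.

\begin{remark}
Two ideas come from [1]: the truncation in Section 3 (compare Lemmas 3 and 4 there), and testing a level set of the maximal function with the reflected basis (compare Lemma 8 there). Lemma 1 below is classical and is familiar from proofs of the Rogers--Shephard inequality [4]. The function $|K\cap(K-w)|$ also appears in [5, Theorem 5.1], in a comparison of homothecy invariant maximal operators. The simplification offered here is the use of Lemma 2, twice, in place of the rectangles and the maximal estimates.
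\end{remark}

\medskip

\textbf{3. Proof of Theorem 2.} Let $E$ be measurable. Domination gives $\oD_H\chi_E=0$ almost everywhere outside $E$, and $\oD_H\chi_{\bR^n\setminus E}=0$ almost everywhere on $E$. So $H$ is a density basis.

Fix $k\in\mathbb N$ and put $g=f\chi_{\{f>k\}}$. By Remark 1, both bases differentiate the integral of the bounded function $f-g$, which equals $f$ on $\{f\le k\}$. Hence almost everywhere on this set $\uD_Hf=f+\uD_Hg\ge f$ and
$$
\oD_Hf-f=\oD_Hg\le C\,\oD_Bg=C\big(\oD_Bf-f\big).
$$
The sets $\{f\le k\}$ cover almost all of $\bR^n$, and the theorem follows.

\bigskip

\textbf{4. Proof of Theorem 3.} For a bounded convex set $K$ of positive measure containing the origin, put
$$
K'=\tfrac34(K-K).
$$
This set is convex and symmetric about the origin, it contains $\frac34K$, and $\diam K'=\frac32\diam K$. For a translation invariant convex basis $B$, let $B'$ be the translation invariant convex basis with $B'(0)=\{K':K\in B(0)\}$.

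\begin{lemma}
We have $|K\cap(K-w)|\ge4^{-n}|K|$ for all $w\in K'$, and $|K'|\le4^n|K|$.
\end{lemma}

\begin{proof}
Write $w=\frac34(a-b)$ with $a,b\in K$. By convexity, $K$ contains both the set $\frac34b+\frac14K$ and its translate by $w$, which is $\frac34a+\frac14K$. This gives the first inequality. The second follows by integrating the first over $K'$, since $\int_{\bR^n}|K\cap(K-w)|\,dw=|K|^2$.
\end{proof}

\begin{lemma}
A translation invariant convex density basis $B$ dominates $B'$ with constant $6^n$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be locally integrable. For $\lambda,r>0$ put
$$
F=\Big\{z:\ \int_{z+K}g\le\lambda|K|\ \text{ for all }K\in B(0)\text{ with }\diam K<r\Big\}.
$$
The integrals are continuous in $z$, so $F$ is closed. Every point at which $\oD_Bg<\lambda$ belongs to $F$ for some rational $r$. As we may also restrict ourselves to rational $\lambda$, it suffices to show that $\oD_{B'}g\le6^n\lambda$ almost everywhere on $F$.

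Take $x\in\bR^n$ and $K\in B(0)$ with $\diam K<r$, and let $T=\{t\in K:x-t\in F\}$. The definition of $F$, Fubini's theorem with $w=s-t$, and Lemma 1 give in turn
\begin{align*}
\lambda|K|^2&\ge\int_T\int_Kg(x-t+s)\,ds\,dt\\
&=\int_{\bR^n}g(x+w)\,|T\cap(K-w)|\,dw\\
&\ge\big(4^{-n}|K|-|K\setminus T|\big)\int_{x+K'}g.\tag{2}
\end{align*}
Now $|T|=|(-x+K)\cap(-F)|$. The density property of $B$, applied to the set $-F$, therefore shows that for almost every $x\in F$ we have $|K\setminus T|/|K|\to0$ as $\diam K\to0$. For such $x$, inequality (2) and the bound $|K'|\ge(3/4)^n|K|$ yield
$$
\oD_{B'}g(x)\le(4/3)^n\,4^n\lambda\le6^n\lambda.\qedhere
$$
\end{proof}

We can now prove Theorem 3. By Lemma 2 and Theorem 2, $B'$ is again a density basis. So Lemma 2 applies to $B'$ as well, and $B$ dominates $B''=(B')'$ with constant $6^{2n}$. Since $K'$ is convex and symmetric,
$$
K''=\tfrac32K'=\tfrac98(K-K)\supset K-K,
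$$
and $|K''|\le6^n|K|$ by Lemma 1.

Every $R\in\BF(x)$ is a translate of some $K\in B(0)$ and contains $x$. Hence $R\subset x+(K-K)\subset x+K''$, and for $g\ge0$,
$$
\frac1{|R|}\int_Rg\le\frac{6^n}{|K''|}\int_{x+K''}g.\eqno(3)
$$
As $\diam K''=\frac94\diam R$, we obtain $\oD_{\BF}g\le6^n\oD_{B''}g\le6^{3n}\oD_Bg$ almost everywhere. This completes the proof of Theorem 3, and with it that of Theorem 1.

\begin{remark}
The function $|K\cap(K-w)|$ vanishes on the boundary of $K-K$, so a single step of this kind reaches only $\theta(K-K)$ with $\theta<1$. Two steps reach $2\theta^2(K-K)$. This explains both the repetition and the choice $\theta=3/4$.
\end{remark}

\medskip

\textbf{5. Some applications.} Nothing in this section is needed for Theorem 1. Throughout, $B$ is a translation invariant convex density basis.

\smallskip

\textbf{I.} Let $H$ be a convex basis satisfying the approximation hypothesis of [3]: there is $c>0$ such that each $R\in\overline H$ admits a set $S\in\overline B$ with $|R\triangle S|\le c\,|R\cap S|$. \emph{Then $B$ dominates $H$.} By Theorem 2, $H$ is therefore a density basis, and it differentiates $\int f$ for every non-negative $f\in L(\bR^n)$ for which $B$ does. No invariance of $H$ is required.

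To prove this, put $A=R\cap S$, so that $|R|,|S|\le(1+c)|A|$, and fix an integer $N\ge2^n(1+c)$. For $p,q\in R$, the sets
$$
\tfrac12\big(A+p+\tfrac jN(q-p)\big)\qquad(j=0,\dots,N)
$$
lie in $R$, and their measures add up to more than $|R|$. Two of them meet, which gives $q-p\in N(A-A)$. Thus $R-R\subset N(S-S)$. Interchanging $R$ and $S$, we also get $\diam S\le N\diam R$.

After $m$ applications of the operation $K\mapsto K'$ we reach the set $K^{(m)}=\frac12(\frac32)^m(K-K)$. By Lemma 2 and Theorem 2, $B$ dominates the resulting basis $B^{(m)}$. Fix $m$ with $\frac12(\frac32)^m\ge N$. If $R\in H(x)$ and $K\in B(0)$ is a translate of $S$, then
$$
R\subset x+K^{(m)},\qquad|K^{(m)}|\le4^{mn}(1+c)|R|,\qquad\diam K\le N\diam R.
$$
Hence $B^{(m)}$ dominates $H$, and so does $B$.

\smallskip

\textbf{II.} Let $M_B^rf(x)$ be the supremum of the means of $|f|$ over the sets of $B(x)$ with diameter less than $r$. Inequality (2) also recovers the local majorization in [1, Theorem 3]: \emph{there is $c\ge1$ such that}
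$$
|\{M^r_{\BF}f>c\lambda\}|\le c\,|\{M_B^{cr}f>\lambda\}|\eqno(4)
$$
\emph{for all $f\in L(\bR^n)$, all $\lambda>0$ and all $r$ below a threshold depending only on $B$.}

Here, and only here, we use [2, Theorem 2]. It states that if $H$ is a translation invariant density basis of open sets and $0<\alpha<1$, then there are $\delta,c_0>0$ such that $|\{M_H^\delta\chi_E>\alpha\}|\le c_0|E|$ for all measurable $E$. We apply it with $\alpha=\frac12\cdot24^{-n}$ to $B''$, whose sets may be replaced by their interiors.

Let $r<4\delta/9$, $g=|f|$ and $E=\{M_B^rf>\lambda\}=\bR^n\setminus F$. Suppose that $M_{B''}^\delta\chi_E(x)\le\alpha$ and $\diam K<r$. Since $-K\subset K''$,
$$
|K\setminus T|=|E\cap(x-K)|\le\alpha|K''|\le\tfrac12\,4^{-n}|K|.
$$
So (2) gives $M_{B'}^rf(x)\le2\cdot6^n\lambda$. Therefore
$$
|\{M_{B'}^rf>2\cdot6^n\lambda\}|\le c_0\,|\{M_B^rf>\lambda\}|.
$$
The same argument applies to $B'$ in place of $B$, and (3) gives $M^r_{\BF}f\le6^nM_{B''}^{9r/4}f$. These three estimates together yield (4).

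\end{document}
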